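\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\qed}{\hfill $\Box$ \vspace{.4cm}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\title{A Reflection Proof of the\\ Cobordism Invariance of the Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Carvalho's theorem: a bounded elliptic
pseudodifferential operator on the boundary of a $\sigma$-compact manifold $X$,
equal to a multiplication outside a compact set, has index zero whenever its
symbol class comes from $K^1(TX)$. We follow the index along the levels of a
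Morse function. Its jump at a critical point is a difference of indices on two
mirror-symmetric hypersurfaces in a ball, and these vanish because a reflection
acts by $-1$ on the $K$-theory of Euclidean space. The only analysis involved is
the order zero calculus, modulo compact operators, on closed manifolds of the
same dimension as the boundary. The equivariant theorem, for compact Lie groups,
is obtained as well.
\end{abstract}

\section*{Introduction}

Cobordism invariance entered index theory with the first proof of the
Atiyah--Singer theorem \cite{as63,palais}, where it was needed for twisted
signature operators. For Dirac operators and similar first order differential
operators there are now several short proofs
\cite{braverman,higson,nicolaescu}. Carvalho \cite{carvalho} found a formulation
that applies to arbitrary elliptic pseudodifferential operators, on manifolds
that need not be compact. If $M=\partial X$, restriction and Bott periodicity
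give a map
$$u_M:K^1(TX)\to K^0(TM),$$
and her theorem (Theorem \ref{main} below) reads as follows.

\medskip
\textit{A bounded elliptic operator on $M$ that is multiplication at infinity
has index zero if its symbol class lies in the image of $u_M$.}
\medskip

The purpose of this paper is to prove this by elementary means. A class
$\omega\in K^1(TX)$ induces a symbol class on every closed cooriented
hypersurface $N\subset X$, and hence an integer $I(N)$, the index of that class.
We check three properties of $I$:

(i) it is unchanged by isotopy;

(ii) it vanishes on a mirror-symmetric hypersurface in a coordinate ball;

(iii) it is additive under cutting and pasting.

\noindent Suppose that $X$ is compact. The levels of a Morse function lead from
$\partial X$ to the empty set, and by (i) the index can change only at a
critical point. By (iii) the change can be measured on two hypersurfaces that
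close up inside a Morse chart. The quadratic form $\sum\pm x_k^2$ is
mirror-symmetric, so by (ii) there is no change. The non-compact case follows by
cutting $X$ down to a compact piece.

The earlier proofs rest on analysis in a dimension higher than that of $M$.
Carvalho embeds $X$ in a half-space and applies the invariance of the index
under push-forward, which is the central result of \cite{asI} and immediately
implies the index theorem. One can trade her embedding for a collar of $M$, but
must then still compare indices on $M$ and on $M\times\RR$, by a product formula
and a model computation. For compact $X$, Moroianu \cite{moroianu} gave a proof
by complex powers and noncommutative residues in the cusp calculus on $X$; he
also points out derivations from $K$-homology and from the index formula.
Recently Deeley, Goffeng and Mesland \cite{dgm} have treated pseudodifferential
operators on compact manifolds through bordisms in unbounded $KK$-theory. In the
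proof below no operator on $X$ is constructed, no product of operators on
different manifolds is formed, and no model index is computed. Of the Bott
isomorphism, which occurs in the statement, only naturality is used.

Several ingredients are borrowed. Property (iii) is a form of the relative index
theorem of Gromov and Lawson \cite{gl} (see also \cite{ns}), and we prove it
with the rotation matrix of Bunke \cite{bunke}. The closest precedent for the
strategy is due to Teleman \cite{teleman}, who used surgery to prove cobordism
invariance for signature operators on Lipschitz manifolds. That cut-and-paste
invariants are nearly cobordism invariants is a theme of \cite{kkno}, and the
use of a reflection to exclude terms like the Euler characteristic is familiar
from the heat equation method \cite{abp}. The passage to compact manifolds
adapts the excision and direct limit arguments of \cite{carvalho}. What appears
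to be new is the observation that symmetry disposes of all critical points at
once, for arbitrary symbols and with no orientability assumption.

Section \ref{s ind} lists the standard facts that we use, and Section
\ref{s cob} states the theorem. Properties (i)--(iii) are proved in Section
\ref{s hyp} and the theorem in Section \ref{s pf}. Section \ref{s eq} adds a
group action. No result of \cite{carvalho} is assumed.

\section{The index}\label{s ind}

Manifolds are smooth and $\sigma$-compact. Tangent and cotangent bundles are
identified by a metric, whose choice has no effect in $K$-theory.

\subsection{$K$-theory and operators on closed manifolds}

We use complex $K$-theory with compact supports, with $K^1(Y)=K^0(Y\times\RR)$.
For the following facts see \cite{atiyah} and \cite[\S2]{asI}.

\begin{itemize}
\item[(K1)] $K^*$ is contravariant for proper maps and invariant under proper
homotopies. The map $(y,\tau)\mapsto(y,-\tau)$ acts on $K^*(Y\times\RR)$ by
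$-1$.
\item[(K2)] Open inclusions induce maps of \textit{extension by zero}, which
commute with restriction to closed subsets. If $Y$ is a directed union of open
sets $Y_\alpha$, then $K^*(Y)=\varinjlim K^*(Y_\alpha)$.
\item[(K3)] The Bott isomorphism $\beta:K^0(Y)\to K^1(Y\times\RR)$ commutes with
proper pull-back and with extension by zero.
\item[(K4)] Let $\pi:H\to S$ be a Euclidean vector bundle over a compact
manifold. Each class in $K^0(H)$ is given by smooth bundles $E,F$ over $S$ and a
smooth isomorphism $p:\pi^*E\to\pi^*F$ over the unit sphere bundle of $H$.
\end{itemize}

\noindent On a closed manifold $N$ we need the facts that serve to define the
analytical index \cite[\S\S5--6]{asI}.

\begin{itemize}
\item[(A1)] Classical pseudodifferential operators of order zero are bounded on
$L^2$. The principal symbol is multiplicative, and every smooth symbol on the
unit sphere bundle occurs. An operator is compact if its principal symbol is
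zero, and Fredholm if its principal symbol is invertible.
\item[(A2)] The index of an elliptic operator depends only on its symbol class.
It defines a homomorphism $\ind:K^0(TN)\to\ZZ$, invariant under
diffeomorphisms.
\end{itemize}

\subsection{Operators that are multiplication at infinity}

Let $M$ be a Riemannian manifold without boundary, and let $P$ be a classical
pseudodifferential operator of order zero between Hermitian bundles $E,F$ over
$M$. The terminology is that of \cite{carvalho}.

\begin{defn}
The operator $P$ is \textup{multiplication at infinity} if $P$ and $P^*$ act as
smooth bundle maps on the sections supported outside some compact set
$C\subset M$. It is \textup{bounded elliptic} if its principal symbol on the
unit sphere bundle is bounded and has a bounded inverse.
\end{defn}

Suppose that $P$ has both properties, and let $a:E\to F$ be the bundle map for
$P$. By adjointness the one for $P^*$ equals $a^*$ outside $C$. So $P-a$ and its
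adjoint annihilate sections supported outside $C$, which means that the Schwartz
kernel of $P-a$ is supported in $C\times C$. Outside $C$ the symbol is $a$, so
$a$ and $a^{-1}$ are bounded there. Thus for every open $U\supset C$,
\begin{equation}\label{split}
P=P_U\oplus a\quad\text{on}\quad L^2(U;E)\oplus L^2(M\setminus U;E),
\end{equation}
and the second summand is invertible. The symbol is invertible away from the
zero section over $C$. It therefore defines the \textit{symbol class}
$\sigma\in K^0(TM)$, and also classes $\sigma_U\in K^0(TU)$, all compatible
under extension by zero.

\section{Cobordism of symbols}\label{s cob}

Let $X$ be a manifold with boundary, and let $N\subset X$ be a cooriented
submanifold of codimension one, without boundary and closed as a subset. A
positive transverse vector field $\nu$ along $N$ gives a proper map
$$\kappa_N:TN\times\RR\to TX,\qquad (\xi,\tau)\mapsto\xi+\tau\nu,$$
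and we set
$$u_N=\beta^{-1}\circ\kappa_N^*:K^1(TX)\to K^0(TN).$$
The possible fields $\nu$ form a convex set, so $u_N$ depends only on the
coorientation. For $N=\partial X$, cooriented inwards, this is Carvalho's symbol
restriction map.

\begin{defn}
Let $\sigma\in K^0(TM)$. We write $(M,\sigma)\sim0$ if $M=\partial X$ and
$\sigma=u_M(\omega)$ for some manifold $X$ and some $\omega\in K^1(TX)$.
\end{defn}

\begin{thm}[Carvalho]\label{main}
Let $P$ be bounded elliptic and multiplication at infinity on a $\sigma$-compact
manifold $M$, with symbol class $\sigma$. If $(M,\sigma)\sim0$, then
$\ind(P)=0$.
\end{thm}

The proof occupies the next two sections.

\section{The index of a hypersurface}\label{s hyp}

Fix a compact Riemannian manifold $X$ of dimension $n+1$ and a class
$\omega\in K^1(TX)$. By a \textit{hypersurface} we mean a submanifold
$N\subset X$ as in Section \ref{s cob}, together with its coorientation. It is a
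closed manifold, possibly disconnected or empty, and we put
$$I(N)=\ind\,u_N(\omega)\in\ZZ.$$

\begin{lem}[Isotopy]\label{isotopy}
Isotopic hypersurfaces have the same value of $I$.
\end{lem}
\pf An isotopy $N_s$ identifies each $N_s$ with $N_0$, and the maps
$\kappa_{N_s}$ then form a proper homotopy. Apply (K1) and (A2). \qed

\begin{lem}[Reflection]\label{reflection}
Let $B\subset X$ be a closed coordinate ball centered at $0$, and let
$r(x_0,x_1,\dots,x_n)=(-x_0,x_1,\dots,x_n)$. If $r$ preserves a hypersurface
$N\subset B$ and its coorientation, then $I(N)=0$.
\end{lem}
\pf The map $u_N$ factors through $K^1(TB)$, so we may restrict $\omega$ to
$TB=B\times\RR^{n+1}$. The inclusion of the fiber over $0$ is a proper homotopy
equivalence, and $dr$ acts on that fiber by reversing one coordinate. Hence
$(dr)^*\omega=-\omega$, by (K1). The positive Euclidean unit normal of $N$ is
$r$-invariant, so $\kappa_N$ commutes with $dr$, and
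$$(dr)^*u_N(\omega)=u_N\big((dr)^*\omega\big)=-u_N(\omega).$$
Since $r$ restricts to a diffeomorphism of $N$, (A2) gives $I(N)=-I(N)$. \qed

\begin{lem}[Cutting and pasting]\label{paste}
Let $X=A\cup A'$ be an open cover, and let $N_{ij}$, $i,j\in\{0,1\}$, be
hypersurfaces. Suppose that, coorientations included, $N_{ij}\cap A$ depends
only on $i$ and $N_{ij}\cap A'$ depends only on $j$. Then
$$I(N_{00})+I(N_{11})=I(N_{01})+I(N_{10}).$$
\end{lem}
\pf We first choose symbols for all hypersurfaces at once. Let $S$ be the unit
sphere bundle of $X$, and let $H\to S$ have fiber $\nu^\perp$ at $\nu$. The map
$$\kappa:H\times\RR\to TX,\qquad(\nu,\xi,\tau)\mapsto\xi+\tau\nu,$$
is proper. Represent $\beta^{-1}\kappa^*\omega\in K^0(H)$ by a triple $(E,F,p)$
as in (K4). The positive unit normal $\nu:N\to S$ of a hypersurface satisfies
$\nu^*H=TN$, so it pulls this triple back to an elliptic symbol on $N$, whose
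class is $u_N(\omega)$ by (K3). On an open set where two hypersurfaces agree,
their bundles and symbols agree too.

Let $P_{ij}$ be an operator of order zero on $N_{ij}$ with this symbol. Choose
smooth real functions $\alpha,\alpha'$ on $X$, supported in $A,A'$ respectively,
with $\alpha^2+\alpha'^2=1$. On sections of $E$, and likewise of $F$, define
$$R=\begin{pmatrix}\alpha&\alpha'\\-\alpha'&\alpha\end{pmatrix}:
L^2(N_{00})\oplus L^2(N_{11})\to L^2(N_{01})\oplus L^2(N_{10}).$$
Each entry makes sense because it is supported where its source and target
hypersurfaces agree. All four agree in $A\cap A'$, so the transposed matrix is
an inverse of $R$. It now suffices to show that
$$(P_{01}\oplus P_{10})\,R-R\,(P_{00}\oplus P_{11})$$
is compact. The four entries are alike; consider $P_{01}\alpha-\alpha P_{00}$.
Take $\chi\in C_c^\infty(A)$ with $\chi\alpha=\alpha$. By (A1) the entry differs
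by a compact operator from $\chi P_{01}\alpha-\alpha P_{00}\chi$. The latter is
a pseudodifferential operator with compactly supported kernel on
$N_{00}\cap A=N_{01}\cap A$. Its principal symbol is $p\alpha-\alpha p=0$, so it
is compact as well. \qed

\begin{rmk}
\upshape The Euler characteristic of $N$ is also invariant under isotopy and
additive under cutting and pasting, but it does not vanish on
$S^2=\partial B^3$. It is Lemma \ref{reflection} that distinguishes $I$ from
such invariants.
\end{rmk}

\section{Proof of cobordism invariance}\label{s pf}

A \textit{critical zero} of a smooth function $h$ is a point where $h$ and $dh$
both vanish. We shall use Sard's theorem twice, in the following form.

\begin{lem}\label{sard}
Let $h$ and $\lambda\geq0$ be smooth functions on a manifold without boundary.
For almost every $t\in\RR$, each critical zero of $h+t\lambda$ is a critical
zero of $h$.
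\end{lem}
\pf If $t$ is a regular value of $-h/\lambda$ on $\{\lambda>0\}$, then
$h+t\lambda$ has no critical zero in that set. At all other points $\lambda=0$
and $d\lambda=0$. \qed

\begin{prop}\label{compact}
If $X$ is compact and $\omega\in K^1(TX)$, then $I(\partial X)=0$.
\end{prop}
\pf Call a function $h$ on $X$ \textit{regular} if it has no critical zero and
no zero on $\partial X$. Its zero set, cooriented by $dh$, is then a
hypersurface, whose index we denote by $I(h)$. Along a smooth path $h_s$ of
regular functions the zero sets move by an isotopy, because
$\{(x,s):h_s(x)=0\}\to[0,1]$ is a proper submersion. So $I(h_s)$ is constant, by
Lemma \ref{isotopy}.

Choose a smooth $f:X\to[0,\infty)$ with $f^{-1}(0)=\partial X$, whose critical
points are interior, nondegenerate and on distinct levels \cite[\S2]{milnor}.
The integer $I(f-c)$ is locally constant on the set of regular values $c>0$. For
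small $c$ it equals $I(\partial X)$, since the gradient flow gives an isotopy.
For large $c$ it is zero, since the level is empty. It remains to show that it
does not jump at any of the finitely many critical values.

Let $c$ be a critical value, $z$ its critical point, and $h=f-c$. By the Morse
lemma there is a closed coordinate ball $B$ in the interior of $X$, centered at
$z$, on which
$$h=\pm x_0^2\pm\dots\pm x_n^2 .$$
Choose smooth functions $\phi,\lambda:X\to[0,1]$ with disjoint supports, both
radial on $B$, such that $\phi=1$ on an open neighborhood $O$ of $z$ and
$\lambda=1$ outside $B$. By Lemma \ref{sard} there is $t>c$ such that $z$ is the
only critical zero of
$$g=h+t\lambda .$$
Outside $B$ we have $g\geq t-c>0$. Thus the zero set of $g$ has the same
singularity as that of $h$, but closes up inside $B$.

Put $\phi_s=\phi+s(1-\phi)$ for $0\leq s\leq1$. For small $\varepsilon>0$, all
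the functions $h\pm\varepsilon\phi_s$ and $g\pm\varepsilon\phi_s$ are regular.
Indeed, on $O$ they equal $h\pm\varepsilon$, whose only critical point there is
$z$, where the value is $\pm\varepsilon$. On the compact set $X\setminus O$ both
$|h|+|dh|$ and $|g|+|dg|$ are bounded away from zero, and so are $|h|$ and $|g|$
on $\partial X$. We claim that
\begin{align*}
I(h+\varepsilon)-I(h-\varepsilon)
&=I(h+\varepsilon\phi)-I(h-\varepsilon\phi)\\
&=I(g+\varepsilon\phi)-I(g-\varepsilon\phi)\\
&=0 .
\end{align*}
The first equality comes from the paths $h\pm\varepsilon\phi_s$. The second is
Lemma \ref{paste} for the zero sets $N_{ij}$ of
$h+i\,t\lambda+(-1)^j\varepsilon\phi$, $i,j\in\{0,1\}$, with
$A=X\setminus\supp\phi$ and $A'=X\setminus\supp\lambda$. The third is Lemma
\ref{reflection}, since the functions $g\pm\varepsilon\phi$ are positive outside
$B$ and even in $x_0$ on $B$. So there is no jump at $c$. \qed

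\noindent{\bf Proof of Theorem \ref{main}.}
Let $M=\partial X$ and $\sigma=u_M(\omega)$, and let $C$ and $a$ be as in
Section \ref{s ind}. We move $P$ to the boundary of a compact manifold.

As $W$ runs over the relatively compact open subsets of $X$ containing $C$, the
map $u_M$ is the direct limit of the maps
$u_{\partial W}:K^1(TW)\to K^0(T\partial W)$, where $\partial W$ means
$W\cap M$; this is (K2) and (K3). So for some such $W$, with $U=W\cap M$, there
is $\omega_W\in K^1(TW)$ satisfying
\begin{equation}\label{local}
u_U(\omega_W)=\sigma_U .
\end{equation}

Attach an open outer collar to $X$. On the resulting manifold choose a bounded
smooth function $\rho$ without critical zeros such that $X=\{\rho\geq0\}$, and a
proper smooth function $\lambda\geq0$ vanishing near $\overline W$. By Lemma
\ref{sard} there is $t>0$ such that $D=\{\rho-t\lambda\geq0\}$ is a manifold
with boundary. It is compact, and it coincides with $X$ near $\overline W$. In
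particular $W$ is open in $D$ and $W\cap\partial D=U$.

Adding the identity operator of a complementary bundle changes neither the index
nor the symbol class of $P_U$, so we may assume that $E$ is trivial near
$\overline U$. Extend $E|_U$ trivially to $\partial D$. Extend $F|_U$ by gluing
it, through $a$ over $U\setminus C$, to the trivial bundle over
$\partial D\setminus C$. Then $a$ extends by the identity and $P-a$ extends by
zero. Their sum is an elliptic operator $P'$ on $\partial D$, equal to
$P_U\oplus1$ on $L^2(U)\oplus L^2(\partial D\setminus U)$. By (\ref{split}), $P$
is Fredholm and $\ind(P)=\ind(P')$.

The symbol class of $P'$ is the extension by zero of $\sigma_U$. By
(\ref{local}) it equals $u_{\partial D}(\omega')$, where $\omega'\in K^1(TD)$ is
the extension by zero of $\omega_W$. Proposition \ref{compact} gives
$\ind(P')=0$. \qed

\begin{rmk}
\upshape As in \cite{carvalho}, the theorem passes to the norm closure of the
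bounded operators that are multiplication at infinity. A Fredholm operator in
the closure whose symbol has a bounded inverse shares its index and its symbol
class with every sufficiently close approximant.
\end{rmk}

\section{The equivariant case}\label{s eq}

For a compact Lie group $G$, the facts of Section \ref{s ind} hold in
equivariant $K$-theory, with the index taking values in the representation ring
$R(G)$ \cite{asI,segal}. We use two more standard results, for finite groups
only. The first is periodicity for complex representations $V'$, namely
$K_G^*(Y\times V')\cong K_G^*(Y)$ \cite{segal}. The second is that Morse
functions are dense among invariant functions on a closed $G$-manifold, and have
Morse charts in which the stabilizer of the critical point acts orthogonally
\cite[\S4]{wasserman}.

\begin{thm}
In Theorem \ref{main}, suppose that $G$ acts on $X$, $E$ and $F$, that $P$ is
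equivariant, and that its class in $K^0_G(TM)$ is $u_M(\omega)$ for some
$\omega\in K^1_G(TX)$. Then the index of $P$ in $R(G)$ is zero.
\end{thm}
\pf Characters are continuous and the elements of finite order are dense in $G$,
so we may assume that $G$ is finite cyclic. Make all choices in Sections
\ref{s hyp} and \ref{s pf} invariant, a trivial bundle now meaning a product
with a representation. To obtain $f$, approximate an invariant defining function
of $\partial X$ by an invariant Morse function on the double, and cut off the
perturbation near $\partial X$. Invariant bump functions then put distinct
critical orbits on distinct levels. Only the appeal to Lemma \ref{reflection}
needs a further argument.

The Morse chart becomes $G\times_\Gamma B$, where $\Gamma$ is the stabilizer of
$z$, $B$ is a ball in an orthogonal representation $V=V_+\oplus V_-$ of
$\Gamma$, and $h=|x_+|^2-|x_-|^2$. The restriction of $\omega$ to this chart
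lies in $K^1_\Gamma(V)$. We must show that $I(g\pm\varepsilon\phi)=0$.

If $V$ contains a nonzero fixed vector, so does $V_+$ or $V_-$. The reflection
along that vector commutes with $\Gamma$, preserves $g\pm\varepsilon\phi$, and
acts on $K^1_\Gamma(V)$ by $-1$. The proof of Lemma \ref{reflection} applies,
since $R(G)$ has no torsion.

Otherwise we claim that $K^1_\Gamma(V)=0$, so that the two symbol classes
themselves vanish. As $\Gamma$ is cyclic, $V$ is either a complex representation
or the sum of one and a line $\RR_-$ on which a generator acts by $-1$. By
periodicity, $K^1_\Gamma(V)$ is $K^1_\Gamma(\mathrm{pt})=0$ or
$K^1_\Gamma(\RR_-)$. The exact sequence of the pair $([-1,1],\{\pm1\})$
identifies the last group with the cokernel of $R(\Gamma)\to R(\Gamma_0)$, where
$\Gamma_0$ is the subgroup of index two. This cokernel is zero, because every
character of $\Gamma_0$ extends to $\Gamma$. \qed

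\end{document}
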